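\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,enumerate}
\usepackage[hmargin=2.7cm,vmargin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\brho}{\boldsymbol{\varrho}}
\newcommand{\ub}{\underline{b}}
\newcommand{\hb}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
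\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Measuring a quantum system through the Heisenberg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Falconi, Fermanian Kammerer and Gautier have shown that a semiclassical
  bosonic field, coupled adiabatically to a two-level system, performs a
  measurement that obeys the Born and collapse rules up to an error of order
  $|\ln\eps|^{-1/2}$. We give a short proof of their theorem, for the same
  model and for any finite number of levels. No approximate wave function is
  constructed: the proof consists of three Heisenberg equations, one
  integration by parts and Gronwall's lemma. For integrable initial fields, a
  few more lines give the rate $\eps^{1/4}$ at time $\eps^{-1/4}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A unitary evolution sends pure states to pure states, so it cannot produce the
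statistical mixture that a measurement is expected to leave behind
\cite{vN,Wig}. M.~Falconi, C.~Fermanian Kammerer and R.~Gautier \cite{FFG}
proved that this mixture does appear, with arbitrary accuracy, when the probe
is a semiclassical field. We begin by recalling their formulation and their
model. We then state the theorem and explain how the present proof differs
from theirs.

\subsection{Measurement within error limits}
\label{sec:limits}

The system $\mathcal S$ has Hilbert space $\C^n$, $n\geq2$. The measured
observable $\Ob$ has simple eigenvalues $\lambda_1<\dots<\lambda_n$, with
orthonormal eigenvectors $\psi_j$. We write $\Pi_j=|\psi_j\rangle\langle\psi_j|$,
and $K_{jl}=\langle\psi_j,K\psi_l\rangle$ for a matrix $K$. Inner products are
antilinear in the first variable.

The probe $\mathcal P$ is described by the symmetric Fock space over
$L^2=L^2(\R^3)$, with vacuum $\Omega$. For $\xi,u\in L^2$ and $0<\eps<1$, the
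field operator, its classical symbol and the coherent state are
\[
  \phi_\eps(\xi)=\sqrt{\eps/2}\,\bigl(a^*(\xi)+a(\xi)\bigr),\qquad
  \ell_\xi(u)=\sqrt2\,\re\langle\xi,u\rangle,\qquad
  |u_\eps\rangle=e^{(a^*(u)-a(u))/\sqrt\eps}\,\Omega .
\]
They satisfy
\begin{equation}\label{eq:ccr}
  [\phi_\eps(\xi),\phi_\eps(\xi')]=i\eps\im\langle\xi,\xi'\rangle,\qquad
  \bigl\|\bigl(\phi_\eps(\xi)-\ell_\xi(u)\bigr)|u_\eps\rangle\bigr\|
  =\sqrt{\eps/2}\,\|\xi\|_2 .
\end{equation}

Let $\varrho$ be a density matrix on $\C^n$. The ideal outcome of the
measurement is the state-valued measure
\[
  \brho_{\mathrm{ideal}}=\sum_j\varrho_{jj}\,\Pi_j\,\delta_{u_j^\infty},
\]
where $u_1^\infty,\dots,u_n^\infty\in L^2$ are \emph{distinct} classical fields.
The weights express the Born rule, the projectors express the collapse, and the
distinctness of the fields allows the result to be read on the probe. A family
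of states $\brho_\eps$ of $\mathcal S+\mathcal P$ converges to
$\brho_{\mathrm{ideal}}$ \emph{in the sense of Fourier transforms} if
\begin{equation}\label{eq:fourier}
  \tr\bigl[(K\otimes e^{i\phi_\eps(\xi)})\,\brho_\eps\bigr]
  -\sum_j\varrho_{jj}K_{jj}\,e^{i\ell_\xi(u_j^\infty)}
\end{equation}
tends to zero for all matrices $K$ and all $\xi\in\mathscr S(\R^3)$. It
converges with rate $f_\eps$ if \eqref{eq:fourier} is bounded by
$C(\xi)\|K\|f_\eps$.

\subsection{Choice of the unitary process}

Fix $g\in\mathscr S(\R^3)$, a Hermitian matrix $V$ and a coupling constant
$\cg>0$. The Hamiltonian and the measurement coupling are
\[
  \bH_\eps=\Ob\otimes1+1\otimes\eps\,\di\Gamma(-\Delta)+\cg\,V\otimes\phi_\eps(g),
  \qquad
  \bU_\eps(t)=e^{it\,\di\Gamma(-\Delta)}\,e^{-i\frac t\eps\bH_\eps}.
\]
The probe starts in the coherent state centred at $u\in L^2$, so the outcome at
time $t$ is
\[
  \brho_\eps(t)=\bU_\eps(t)\bigl(\varrho\otimes|u_\eps\rangle\langle u_\eps|\bigr)\bU_\eps(t)^* .
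\]
We make two assumptions.
\begin{itemize}
\item[\textbf{[A1]}] $V_{jj}=0$ for all $j$, and the numbers
  $\mu_j=2\sum_{l\neq j}|V_{jl}|^2/(\lambda_j-\lambda_l)$ are pairwise distinct.
\item[\textbf{[A2]}] $\re\langle g,u\rangle=0$, and
  $\re\langle g,e^{it\Delta}u\rangle\neq0$ for some $t>0$.
\end{itemize}
The spin-boson scheme of \cite{FFG} is the case $\Ob=\sigma_z$, $V=\sigma_x$,
for which $\mu_j=\pm1$. For a general $\Ob$, the tridiagonal matrix with zero
diagonal and
\begin{equation}\label{eq:V}
  V_{j,j+1}=V_{j+1,j}=\sqrt{j(n-j)(\lambda_{j+1}-\lambda_j)/2}
\end{equation}
satisfies [A1], with $\mu_j=2j-n-1$. It equals $\sigma_x$ when $\Ob=\sigma_z$.
Assumption [A2] is the one used in \cite{FFG}. It holds, for instance, if
$u=ig\neq0$.

\subsection{Main result}

Let $R_\eps(t;K,\xi)$ denote the difference \eqref{eq:fourier} for
$\brho_\eps=\brho_\eps(t)$. Constants never depend on $\eps$, $t$, $\varrho$,
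$K$ or $\xi$.

\begin{theorem}[Measurement within error limits, cf.\ {\cite[Theorem~1.3]{FFG}}]
  \label{thm:main}
  Assume {\rm[A1]} and {\rm[A2]}. There is $\cg_0>0$ such that, for every
  $0<\cg<\cg_0$, there exist pairwise distinct
  $u_1^\infty,\dots,u_n^\infty\in L^2$ and $c_0>0$ with the following
  properties. Fix $0<c\leq c_0$ and let
  $t_\eps\in[\,c|\ln\eps|,\,2c|\ln\eps|\,]$.
  \begin{enumerate}[\rm(i)]
  \item For all $\varrho$, $K$ and $\xi\in L^2$, we have
    $R_\eps(t_\eps;K,\xi)\to0$ as $\eps\to0$.
  \item If $u\in L^2\cap L^{6/5}$, then for small $\eps$ and all $\xi\in L^2$,
    \[
      |R_\eps(t_\eps;K,\xi)|\leq C\|K\|\,(1+\|\xi\|_2)\,|\ln\eps|^{-1/2}.
    \]
  \item For arbitrary $u\in L^2$, the times $t_\eps$ can be chosen in the
    above interval, independently of $\varrho$, $K$ and $\xi$, so that the bound
    in {\rm(ii)} holds with $\|\xi\|_1+\|\xi\|_2$ in place of $\|\xi\|_2$.
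  \end{enumerate}
\end{theorem}

One quadrature of the field is enough to read the result.

\begin{corollary}\label{cor:pointer}
  In the setting of Theorem~\ref{thm:main}, there are Lipschitz functions
  $F_j:\R\to[0,1]$ with $\sum_jF_j=1$ such that the pointer
  $\mathrm Z_{\eps,j}=F_j\bigl(\phi_\eps(-iu)\bigr)$ satisfies, in trace norm,
  \begin{equation}\label{eq:pointer}
    \lim_{\eps\to0}\tr_{\mathcal P}\bigl[(1\otimes\mathrm Z_{\eps,j})\,\brho_\eps(t_\eps)\bigr]
    =\varrho_{jj}\,\Pi_j .
  \end{equation}
  In particular, $\tr_{\mathcal P}\brho_\eps(t_\eps)\to\sum_j\varrho_{jj}\Pi_j$
  in trace norm.
\end{corollary}

The last assertion is \cite[Corollary~1.4]{FFG}. By \eqref{eq:ccr}, the initial
state of the probe converges to $\delta_u$. Hence Theorem~\ref{thm:main} and
\eqref{eq:pointer}, with the choice \eqref{eq:V}, provide a \emph{strong
semiclassical measurement scheme} with rate $|\ln\eps|^{-1/2}$ for every
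non-degenerate observable on $\C^n$. This is \cite[Theorem~2.11]{FFG}, the
second form of the main result.\footnote{We read the pointer condition of
\cite[Definition~2.10(iii)]{FFG} as the convergence \eqref{eq:pointer} of the
partial trace, which is what \cite[Proposition~3.3]{FFG} supplies there.}

The method also leads beyond logarithmic times, an improvement anticipated in
\cite[Remark~1.5(iii)]{FFG}.

\begin{theorem}[Polynomial rate]\label{thm:poly}
  Assume {\rm[A1]}, {\rm[A2]} and $u\in L^1\cap L^2$. If $\cg$ is small enough,
  then for all $t\geq1$ and $\xi\in L^2$,
  \[
    |R_\eps(t;K,\xi)|\leq C\|K\|\,(1+\|\xi\|_2)\,\bigl(\sqrt\eps\,t+t^{-1}\bigr).
  \]
  The choice $t=\eps^{-1/4}$ gives the rate $\eps^{1/4}$.
\end{theorem}

\begin{remark}\leavevmode
  \begin{enumerate}[(i)]
  \item For $\Ob=\sigma_z$ and $V=\sigma_x$, the unitary, the initial state and
    the points $u_j^\infty$ are those of \cite{FFG}. The proof there is written
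    for $n=2$, and its rate involves $\|u\|_{6/5}$ (see the proof of Lemma~5.7
    there). Part (iii) of Theorem~\ref{thm:main} removes this requirement.
  \item The anti-Wick pointers chosen in \cite{FFG} work as well. The anti-Wick
    quantization of a cylindrical test function
    $z\mapsto\int e^{i\ell_\xi(z)}\alpha(\xi)\,\di\xi$ is
    $\int e^{i\phi_\eps(\xi)}e^{-\eps\|\xi\|_2^2/4}\alpha(\xi)\,\di\xi$, where
    $\alpha$ is a Schwartz function on a finite-dimensional subspace of $L^2$.
    Part (i) and dominated convergence therefore give \eqref{eq:pointer} for
    them.
  \item We do not reprove the norm approximation by squeezed states of
    \cite[Proposition~3.6]{FFG}. That intermediate result carries more
    information than the main theorem needs, and avoiding it is the source of
    the simplification.
  \end{enumerate}
\end{remark}

Our proof shows that the evolution of $\psi_j\otimes|u_\eps\rangle$ remains an
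approximate eigenvector of the field operators and of the instantaneous
Hamiltonian. The two defects obey exact equations with a common source term,
and one integration by parts bounds that term by the defects themselves. Let us
place this argument among earlier works.

\smallskip
\noindent\emph{Propagation of wave packets.}
The proof in \cite{FFG}, which is the only earlier one known to us, combines
space-adiabatic theory \cite{ST} with the coherent state method of Hepp
\cite{Hepp}. It requires commutators of $\di\Gamma(-\Delta)$ with nonlinear
functions of the field, superadiabatic projectors, parallel transport, a
time-dependent quadratic propagator with number estimates, overlaps of squeezed
states, and endpoint Strichartz estimates. None of these is used below. Apart
from the model and the statement, we borrow two ideas from \cite{FFG}. The decay
of the classical field at the source is read from a scalar integral equation
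(Lemma~5.7 there), and the trajectories are separated by pairing them with the
initial datum (Proposition~5.2 there).

\smallskip
\noindent\emph{Adiabatic averaging.}
Writing an off-diagonal matrix as a commutator with the Hamiltonian, and then
integrating by parts, is the classical mechanism of the adiabatic theorem
\cite{Kato50,ASY}. Bornemann and Sch\"utte \cite{BS} treated a quantum system
coupled to \emph{classical} particles by averaging in time rather than by
following phases. Our argument is close to theirs in spirit, but it is
quantitative and the slow variables are quantized.

\smallskip
\noindent\emph{Fluctuations of the field.}
Gronwall estimates for the deviation of a quantum field from a classical
solution are familiar from mean-field theory; see Leopold and Pickl \cite{LP}.
Heisenberg equations for spins coupled to a semiclassical field are used by
Amour, Jager and Nourrigat \cite{AJN}, in a scaling where the spin is not fast.

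\subsection{Organisation of the paper}

In \S\ref{sec:scheme} we introduce the classical trajectories and state the
three propositions on which the proof rests. The adiabatic estimate is proved in
\S\ref{sec:adiabatic}. In \S\ref{sec:long} we study long times and conclude;
only its last paragraph concerns Theorem~\ref{thm:poly}.
Appendix~\ref{app} justifies the Heisenberg equation on a suitable domain.
Besides textbook facts on Fock spaces and on matrices, the only outside input is
the dispersive estimate \eqref{eq:disp}.

\section{The scheme in the interaction picture}
\label{sec:scheme}

From now on we omit tensor products with the identity. Set
\[
  g_t=e^{-it\Delta}g,\qquad B(t)=\cg\,\phi_\eps(g_t),\qquad M(t)=\Ob+VB(t).
\]
Then $i\eps\,\partial_t\bU_\eps(t)=M(t)\bU_\eps(t)$, in the sense made precise in
Appendix~\ref{app}.

\subsection{The classical trajectories}

Choose $\beta>0$ such that $\Ob+xV$ has simple spectrum for $|x|\leq\beta$. Its
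eigenvalues $E_j(x)$ and eigenprojectors $P_j(x)$ are smooth on
$[-\beta,\beta]$. Perturbation theory of first and second order, together with
[A1], gives
\begin{equation}\label{eq:pert}
  P_jVP_j=E_j'P_j,\qquad E_j(0)=\lambda_j,\qquad E_j'(0)=0,\qquad E_j''(0)=\mu_j .
\end{equation}
The classical field $z_j$ in the $j$-th mode, and the classical value $b_j$ of
$B$, are defined for $t\geq0$ by
\begin{equation}\label{eq:z}
  z_j(t)=u-\frac{i\cg}{\sqrt2}\int_0^ts_j(\tau)\,g_\tau\,\di\tau,\qquad
  s_j=E_j'(b_j),\qquad b_j(t)=\cg\,\ell_{g_t}\bigl(z_j(t)\bigr).
\end{equation}
For the spin-boson model, $E_\pm(x)=\pm\sqrt{1+x^2}$, and \eqref{eq:z} is the
Duhamel form of the Hamilton equations of \cite{FFG} for
$u_\pm(t)=e^{it\Delta}z_\pm(t)$. It follows from \eqref{eq:z} that
\begin{equation}\label{eq:ell}
  \ell_\xi\bigl(z_j(t)\bigr)=\ell_\xi(u)
  +\cg\int_0^t\im\langle\xi,g_\tau\rangle\,s_j(\tau)\,\di\tau .
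\end{equation}
Since $\im\langle g_t,g_t\rangle=0$, we deduce
\begin{equation}\label{eq:bdot}
  \dot b_j(t)=\cg\,\ell_{\dot g_t}\bigl(z_j(t)\bigr),\qquad
  \ddot b_j(t)=\cg\,\ell_{\ddot g_t}\bigl(z_j(t)\bigr)
  +\cg^2\im\langle\dot g_t,g_t\rangle\,s_j(t).
\end{equation}

\subsection{Schedule of the proof of the main result}

The first proposition is purely classical.

\begin{proposition}[Scattering and splitting]\label{prop:cl}
  There is $\cg_0>0$ such that, for $0<\cg<\cg_0$ and each $j$, the system
  \eqref{eq:z} has a unique continuous global solution with $|b_j|\leq\beta$.
  Moreover:
  \begin{enumerate}[\rm(i)]
  \item $b_j(0)=0$, the functions $\dot b_j$ and $\ddot b_j$ are bounded,
    $b_j\in L^2(\R_+)$, and $b_j(t)\to0$ as $t\to\infty$;
  \item $z_j(t)$ has a limit $u_j^\infty$ in $L^2$, and for $t>0$
    \[
      \|z_j(t)-u_j^\infty\|_2\leq C\|b_j\|_{L^2(t,\infty)},\qquad
      \bigl|\ell_\xi\bigl(z_j(t)-u_j^\infty\bigr)\bigr|\leq C\|\xi\|_1\,t^{-1/2};
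    \]
  \item $|b_j(t)|\leq C(1+t)^{-1}$ if $u\in L^{6/5}$, and
    $|b_j(t)|\leq C(1+t)^{-3/2}$ if $u\in L^1$;
  \item with $\eta=-iu$, the numbers $x_j=\ell_\eta(u_j^\infty)$ are pairwise
    distinct.
  \end{enumerate}
\end{proposition}

The second proposition is the core of the proof. It concerns the unit vectors
$\Phi_j(t)=\bU_\eps(t)\bigl(\psi_j\otimes|u_\eps\rangle\bigr)$ and their
\emph{defect}
\[
  Q_j(t)=\bigl\|\bigl(M(t)-E_j(b_j(t))\bigr)\Phi_j(t)\bigr\|
  +\sup_{\|\xi\|_2\leq1}\bigl\|\bigl(\phi_\eps(\xi)-\ell_\xi(z_j(t))\bigr)\Phi_j(t)\bigr\| .
\]

\begin{proposition}[Adiabatic propagation]\label{prop:ad}
  There are $C,C_1>0$ such that $Q_j(t)\leq C\sqrt\eps\,e^{C_1t}$ for all $j$
  and $t\geq0$.
\end{proposition}

The third proposition converts the defects into an error bound. We set
\[
  r_\eps(t)=\max_j\bigl(Q_j(t)+|b_j(t)|\bigr).
\]

\begin{proposition}[Accuracy of the measurement]\label{prop:acc}
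  There are $t_0,C>0$ such that, for $t\geq t_0$, $\xi\in L^2$ and every
  bounded Lipschitz function $F:\R\to\C$,
  \begin{multline*}
    \Bigl|\tr\bigl[K\,F(\phi_\eps(\xi))\,\brho_\eps(t)\bigr]
    -\sum_j\varrho_{jj}K_{jj}\,F\bigl(\ell_\xi(u_j^\infty)\bigr)\Bigr|\\
    \leq C\|K\|\Bigl(\bigl(\|F\|_\infty+\Lip(F)\|\xi\|_2\bigr)\,r_\eps(t)
    +\Lip(F)\max_j\bigl|\ell_\xi\bigl(z_j(t)-u_j^\infty\bigr)\bigr|\Bigr).
  \end{multline*}
\end{proposition}

\section{Adiabatic propagation of approximate eigenvectors}
\label{sec:adiabatic}

Here we prove Proposition~\ref{prop:ad}. We use Proposition~\ref{prop:cl}(i),
whose proof in \S\ref{sec:cl} is independent of this section. We fix $j$ and
drop it from $z_j$, $b_j$, $s_j$ and $Q_j$.

For a time-dependent operator $A(t)$, consider the vector
\[
  \hb{A}(t)=\bU_\eps(t)^*A(t)\,\Phi_j(t).
\]
Its norm is $\|A(t)\Phi_j(t)\|$, so that $\|\hb{KA}\|\leq\|K\|\,\|\hb A\|$ for
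any matrix $K$. It obeys the Heisenberg equation (see Appendix~\ref{app})
\begin{equation}\label{eq:heis}
  \frac{\di}{\di t}\hb A=\hb{\dot A}+\frac i\eps\hb{[M,A]} .
\end{equation}
We shall apply \eqref{eq:heis} three times: to a field operator, to $M$ itself,
and to a matrix.

\subsection{Two exact identities}

Define
\[
  d_\xi=\hb{\phi_\eps(\xi)-\ell_\xi(z)},\qquad m=\hb{M-E_j(b)},\qquad v=\hb{V-s}.
\]
Thus $Q=\|m\|+\sup_{\|\xi\|_2\leq1}\|d_\xi\|$. By \eqref{eq:z} and
\eqref{eq:bdot},
\begin{equation}\label{eq:Bb}
  \hb{B-b}(t)=\cg\,d_{g_t}(t),\qquad \hb{\dot B-\dot b}(t)=\cg\,d_{\dot g_t}(t),
\end{equation}
and both vectors have norm at most $CQ(t)$.

\begin{lemma}\label{lem:balance}
  We have $Q(0)\leq C\sqrt\eps$, and
  \begin{align}
    d_\xi(t)&=d_\xi(0)+\cg\int_0^t\im\langle\xi,g_\tau\rangle\,v(\tau)\,\di\tau,
    \label{eq:d}\\
    m(t)&=m(0)+\int_0^t\dot b(\tau)\,v(\tau)\,\di\tau
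    +\int_0^t\hb{V(\dot B-\dot b)}(\tau)\,\di\tau .\label{eq:m}
  \end{align}
\end{lemma}

\begin{proof}
  Since $b(0)=0$ and $\Ob\psi_j=E_j(0)\psi_j$, we have $m(0)=\hb{V(B-b)}(0)$.
  The bound on $Q(0)$ then follows from \eqref{eq:ccr}.

  Again by \eqref{eq:ccr},
  $\frac i\eps[M(t),\phi_\eps(\xi)]=\cg\im\langle\xi,g_t\rangle V$. We integrate
  \eqref{eq:heis} for $A=\phi_\eps(\xi)$ and subtract \eqref{eq:ell}, which gives
  \eqref{eq:d}.

  For $A=M$ the commutator in \eqref{eq:heis} vanishes. Therefore
  $\dot m=\hb{V\dot B-s\dot b}=\dot b\,v+\hb{V(\dot B-\dot b)}$.
\end{proof}

As $\|v\|\leq2\|V\|$, these identities also show that $Q$ is finite and
continuous.

\subsection{Averaging in time}

The source $v$ is not small, but it oscillates.

\begin{lemma}\label{lem:av}
  There is a continuous vector-valued function $w$ such that
  \begin{equation}\label{eq:w}
    \|w\|\leq C\eps+C|b|\,\|m\|+C_0\,\|\hb{B-b}\|,
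  \end{equation}
  with $C_0$ independent of $\cg$, and such that for all scalar
  $f\in C^1([0,t])$,
  \begin{equation}\label{eq:av}
    \Bigl\|\int_0^tf\,v\,\di\tau\Bigr\|
    \leq C\eps\Bigl(\sup_{[0,t]}|f|+\int_0^t|\dot f|\,\di\tau\Bigr)
    +\int_0^t|f|\,\|w\|\,\di\tau .
  \end{equation}
\end{lemma}

\begin{proof}
  For $|x|\leq\beta$, introduce the smooth matrix-valued functions
  \[
    X=\sum_{p\neq q}\frac{P_pVP_q}{E_p-E_q},\qquad
    Y=\sum_{p\neq j}\frac{E_p'-E_j'}{E_p-E_j}\,P_p .
  \]
  By \eqref{eq:pert} we have $\|Y(x)\|\leq C|x|$ and
  \[
    V-E_j'(x)=[\Ob+xV,X(x)]+Y(x)\bigl(\Ob+xV-E_j(x)\bigr).
  \]
  Indeed, the first term on the right is $\sum_{p\neq q}P_pVP_q$, and the second
  is $\sum_pP_pVP_p-E_j'$.

  Now evaluate at $x=b(t)$ and substitute $\Ob+bV=M-V(B-b)$. Since $B$ commutes
  with matrices,
  \[
    V-s=[M,X]+Y\bigl(M-E_j(b)\bigr)-\bigl([V,X]+YV\bigr)(B-b).
  \]
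  Write $\dot X=\dot b\,X'(b)$. Equation \eqref{eq:heis} for $A=X$ yields
  $v=-i\eps\frac{\di}{\di t}\hb X+w$, where
  \[
    w=i\eps\hb{\dot X}+\hb{Y(M-E_j(b))}-\hb{([V,X]+YV)(B-b)} .
  \]
  This implies \eqref{eq:w}, with $C_0=\max_{|x|\leq\beta}\|[V,X]+YV\|$. Since
  $\|\hb X\|\leq C$, an integration by parts gives \eqref{eq:av}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ad}}

By \eqref{eq:Bb} and \eqref{eq:w}, we have $\|w\|\leq C(\eps+Q)$. The functions
$\tau\mapsto\im\langle\xi,g_\tau\rangle$, for $\|\xi\|_2\leq1$, and $\dot b$ are
uniformly bounded together with their first derivatives. Inserting
\eqref{eq:av} into \eqref{eq:d} and \eqref{eq:m}, we obtain
\[
  Q(t)\leq C\sqrt\eps+C\eps(1+t)+C\int_0^tQ(\tau)\,\di\tau .
\]
Gronwall's lemma concludes the proof.\qed

\section{Long time behaviour and accuracy of the measurement}
\label{sec:long}

We use the dispersive estimate for the free Schr\"odinger group on $\R^3$
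\cite[Theorem~IX.30]{RS}: for $1\leq p\leq2$ and $t\neq0$,
\begin{equation}\label{eq:disp}
  |\langle f,e^{it\Delta}h\rangle|\leq C|t|^{-3(\frac1p-\frac12)}\|f\|_p\|h\|_p .
\end{equation}
In particular, $\kappa(t)=\langle g,e^{it\Delta}g\rangle$ and its first two
derivatives are $O\bigl((1+|t|)^{-3/2}\bigr)$. Note that
$\langle g_t,g_\tau\rangle=\kappa(t-\tau)$.

\subsection{Proof of Proposition~\ref{prop:cl}}
\label{sec:cl}

In this paragraph the constants are uniform for small $\cg$. By \eqref{eq:ell}
with $\xi=g_t$, the system \eqref{eq:z} is equivalent to the scalar equation
\begin{equation}\label{eq:volterra}
  b_j=\ub+k*E_j'(b_j),\qquad \ub(t)=\cg\,\ell_{g_t}(u),\qquad k=\cg^2\im\kappa,
\end{equation}
where $(k*f)(t)=\int_0^tk(t-\tau)f(\tau)\,\di\tau$. Assumption [A2] says that
$\ub(0)=0$ and that $\ub$ does not vanish identically on $\R_+$.

Expanding the square and using Young's inequality, we find
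\begin{equation}\label{eq:TT}
  \Bigl\|\int_0^\infty f(\tau)\,g_\tau\,\di\tau\Bigr\|_2^2
  \leq\|\kappa\|_{L^1(\R)}\,\|f\|_{L^2(\R_+)}^2
\end{equation}
for compactly supported $f\in L^2(\R_+)$. (This is the usual smoothing bound of
Kato \cite{Kato66}.) By duality, $\ub\in L^2(\R_+)$.

\medskip\noindent\textbf{Step 1: existence and decay.}
We have $\|\ub\|_\infty\leq C\cg$ and $\|k\|_{L^1}\leq C\cg^2$. For small $\cg$,
the right-hand side of \eqref{eq:volterra} is therefore a contraction on the
continuous functions $\R_+\to[-\beta,\beta]$, with the uniform distance. Let
$b_j$ be its fixed point.

Since $|E_j'(x)|\leq C|x|$, the iterates starting from $0$ satisfy
$|b^{(q+1)}|\leq|\ub|+C\,|k|*|b^{(q)}|$. Convolution with $|k|$ has norm
$O(\cg^2)$ on $L^2(\R_+)$. The same holds for the norms
$\sup_{t\geq0}(1+t)^a|f(t)|$ with $a\in\{0,1,\frac32\}$, as one sees by splitting
the integral at $t/2$. For small $\cg$, induction and Fatou's lemma thus give
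\begin{equation}\label{eq:same}
  \|b_j\|\leq2\|\ub\|\quad\text{in each of these four norms.}
\end{equation}
Assertion (iii) follows from \eqref{eq:same} and from \eqref{eq:disp} with
$p=\frac65$ and $p=1$.

Moreover $b_j\in L^2(\R_+)$ and $|s_j|\leq C|b_j|$. By \eqref{eq:TT}, $z_j(t)$
converges in $L^2$ and the first bound in (ii) holds. The second bound follows
from \eqref{eq:ell} and from \eqref{eq:disp} with $p=1$. As $z_j$ is bounded,
\eqref{eq:bdot} shows that $\dot b_j$ and $\ddot b_j$ are bounded. A Lipschitz
function in $L^2(\R_+)$ tends to zero, so (i) is proved.

\medskip\noindent\textbf{Step 2: splitting.}
By \eqref{eq:pert}, $|E_j'(x)-\mu_jx|\leq Cx^2$. From
$s_j-\mu_j\ub=\bigl(E_j'(b_j)-\mu_jb_j\bigr)+\mu_j\,k*s_j$ and \eqref{eq:same} we
get
\[
  \|s_j-\mu_j\ub\|_{L^2}\leq C\bigl(\|b_j\|_\infty+\cg^2\bigr)\|b_j\|_{L^2}
  \leq C\cg\,\|\ub\|_{L^2}.
\]
For $\eta=-iu$ we have $\ell_\eta(u)=0$ and
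$\sqrt2\,\cg\im\langle\eta,g_\tau\rangle=\ub(\tau)$. Letting $t\to\infty$ in
\eqref{eq:ell}, we obtain
\[
  \sqrt2\,x_j=\int_0^\infty\ub\,s_j\,\di\tau=\bigl(\mu_j+O(\cg)\bigr)\|\ub\|_{L^2}^2 .
\]
By [A1] and [A2], these numbers are distinct when $\cg$ is small.\qed

\subsection{Proof of Proposition~\ref{prop:acc}}

We omit the argument $t$ where possible and write $r=r_\eps(t)$. Since
\[
  \brho_\eps(t)=\sum_{j,l}\varrho_{jl}\,|\Phi_j\rangle\langle\Phi_l|,
  \qquad |\varrho_{jl}|\leq1,
\]
we have to estimate $\langle\Phi_l,K\,F(\phi_\eps(\xi))\Phi_j\rangle$. The
spectral theorem and the definition of $Q_j$ give
\[
  \bigl\|\bigl(F(\phi_\eps(\xi))-F(\ell_\xi(u_j^\infty))\bigr)\Phi_j\bigr\|
  \leq\Lip(F)\Bigl(\|\xi\|_2\,r+\bigl|\ell_\xi(z_j-u_j^\infty)\bigr|\Bigr).
\]
It therefore suffices to show that, for large $t$,
\begin{equation}\label{eq:goal}
  \bigl|\langle\Phi_l,K\Phi_j\rangle-\delta_{lj}K_{jj}\bigr|\leq C\|K\|\,r .
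\end{equation}

Let $l=j$. The identity
\[
  \Ob-\lambda_j=\bigl(M-E_j(b_j)\bigr)-V(B-b_j)+\bigl(E_j(b_j)-E_j(0)-b_jV\bigr)
\]
shows that $\|(\Ob-\lambda_j)\Phi_j\|\leq Cr$. Since $\lambda_j$ is simple,
$\|\Phi_j-\Pi_j\Phi_j\|\leq Cr$. Now \eqref{eq:goal} follows from
$\Pi_j(K-K_{jj})\Pi_j=0$.

Let $l\neq j$, and put $y_p=\ell_\eta(z_p(t))$. By
Proposition~\ref{prop:cl}(ii) and (iv), there is $t_0$ such that $|y_l-y_j|$ is
bounded below by a positive constant for $t\geq t_0$. The field $\phi_\eps(\eta)$
commutes with $K$, so
\[
  (y_l-y_j)\langle\Phi_l,K\Phi_j\rangle
  =\bigl\langle(y_l-\phi_\eps(\eta))\Phi_l,K\Phi_j\bigr\rangle
  +\bigl\langle\Phi_l,K(\phi_\eps(\eta)-y_j)\Phi_j\bigr\rangle .
\]
The right-hand side is at most $2\|u\|_2\|K\|\,r$ in modulus, which proves
\eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:pointer}}

The points $u_j^\infty$ are distinct by Proposition~\ref{prop:cl}(iv). Take
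$c_0=1/(8C_1)$ and write $T=c|\ln\eps|$. For $t_\eps\in[T,2T]$,
Proposition~\ref{prop:ad} gives $Q_j(t_\eps)\leq C\eps^{1/4}$. We apply
Proposition~\ref{prop:acc} with $F(x)=e^{ix}$.

Part (i) holds because $b_j(t)\to0$ and $z_j(t)\to u_j^\infty$.

If $u\in L^{6/5}$, Proposition~\ref{prop:cl}(ii) and (iii) give
$|b_j(t_\eps)|\leq CT^{-1}$ and $\|z_j(t_\eps)-u_j^\infty\|_2\leq CT^{-1/2}$.
This proves (ii).

For (iii), the function $\sum_jb_j^2$ is integrable, so it is at most $C/T$ at
some point $t_\eps\in[T,2T]$. Then $r_\eps(t_\eps)\leq C|\ln\eps|^{-1/2}$, and we
conclude with the second bound in Proposition~\ref{prop:cl}(ii).

For the corollary, choose a piecewise linear partition of unity $(F_j)_j$ on
$\R$ with $F_j(x_l)=\delta_{jl}$. Apply Proposition~\ref{prop:acc} with $F=F_j$
and $\xi=\eta$, and take the supremum over $\|K\|\leq1$. This gives
\eqref{eq:pointer}. The last assertion follows by summing over $j$.\qed

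\subsection{Beyond logarithmic times: proof of Theorem~\ref{thm:poly}}

We return to the notation of \S\ref{sec:adiabatic} and use the decay of $k$,
which was ignored there. Combining \eqref{eq:Bb} and \eqref{eq:d} with
\eqref{eq:av}, for $f(\tau)=k(t-\tau)$ and for $f(\tau)=\dot k(t-\tau)$, we find
\begin{equation}\label{eq:conv}
  \|\hb{B-b}\|\leq C\sqrt\eps+|k|*\|w\|,\qquad
  \|\hb{\dot B-\dot b}\|\leq C\sqrt\eps+|\dot k|*\|w\| .
\end{equation}
Let $I(t)=\sqrt\eps\,(1+t)+\int_0^t\|w\|\,\di\tau$. Since $\dot k$ is integrable,
the second bound in \eqref{eq:conv} shows that the last integral in \eqref{eq:m}
has norm at most $CI(t)$. Lemma~\ref{lem:balance} and \eqref{eq:av} then give
$Q\leq CI$. Integrating \eqref{eq:w} and using the first bound in
\eqref{eq:conv}, we obtain
\[
  I(t)\leq C\sqrt\eps\,(1+t)+C\int_0^t|b|\,I\,\di\tau+C_0\|k\|_{L^1}\,I(t).
\]
For small $\cg$ we have $C_0\|k\|_{L^1}\leq\frac12$, so the last term can be
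absorbed. Gronwall's lemma yields
\[
  Q(t)\leq C\sqrt\eps\,(1+t)\exp\Bigl(C\int_0^t|b|\,\di\tau\Bigr).
\]
If $u\in L^1$, then $|b_j(t)|\leq C(1+t)^{-3/2}$. Hence the exponential is
bounded and $\|z_j(t)-u_j^\infty\|_2\leq Ct^{-1}$. For $t\geq t_0$ the theorem now
follows from Proposition~\ref{prop:acc}. For $1\leq t\leq t_0$ it follows from
$|R_\eps|\leq2\|K\|$.\qed

\appendix

\section{The Heisenberg equation}
\label{app}

We include the standard justification of \eqref{eq:heis}; here $\eps$ is fixed.
In dimension three, both $g$ and $(-\Delta)^{-1/2}g$ belong to $L^2$, so
$\phi_\eps(g)$ is infinitesimally bounded with respect to $\di\Gamma(-\Delta)$
\cite[Chapter~5]{Arai}. By the Kato--Rellich theorem, $\bH_\eps$ is self-adjoint
on $D(\di\Gamma(-\Delta))$, and the finite-particle vectors of this domain form a
core.

Let $N$ be the number operator and let $\mathscr D=\bigcap_{a>0}D(e^{aN})$, with
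the topology of the norms $\|e^{aN}\cdot\|$. This space is dense and contains
$\psi_j\otimes|u_\eps\rangle$. The map $(\xi,\Phi)\mapsto\phi_\eps(\xi)\Phi$ is
continuous from $L^2\times\mathscr D$ to $\mathscr D$.

If $\Phi$ has at most $p$ bosons, then $M(t)\Phi$ has at most $p+1$, and
$\|M(t)\Phi\|\leq C\sqrt{p+1}\,\|\Phi\|$. Consider the Dyson series for
$i\eps\dot\Phi(t)=M(t)\Phi(t)$ with such an initial datum. Since
$(p+q)!/p!\leq2^{p+q}q!$, the $\|e^{aN}\cdot\|$-norm of its term of order $q$ is
at most
\[
  (\sqrt2\,e^a)^{p+q}\,(C|t|/\eps)^q\,(q!)^{-1/2}\,\|\Phi\| .
\]
Summing over $q$ and over the boson sectors, we see that for each
$\Phi\in\mathscr D$ the series converges locally uniformly to a solution
$\Phi(\cdot)\in C^1(\R,\mathscr D)$.

The vector $\Theta(t)=e^{-it\,\di\Gamma(-\Delta)}\Phi(t)$ satisfies
$i\eps\frac{\di}{\di t}\langle\chi,\Theta(t)\rangle=\langle\bH_\eps\chi,\Theta(t)\rangle$
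for $\chi$ in the above core. The integrated form of this identity extends to
all $\chi\in D(\bH_\eps)$. Hence
$\langle e^{-it\bH_\eps/\eps}\chi,\Theta(t)\rangle$ is constant for
$\chi\in D(\bH_\eps^2)$, and therefore $\Phi(t)=\bU_\eps(t)\Phi$.

Finally, let $A(t)$ be $\phi_\eps(\xi)$, $M(t)$, or a matrix-valued $C^1$
function. For $\Phi\in\mathscr D$, the product rule applied to
$\langle\Phi,\hb A(t)\rangle=\langle\bU_\eps(t)\Phi,A(t)\Phi_j(t)\rangle$ gives
\eqref{eq:heis} tested against $\Phi$. The right-hand side of \eqref{eq:heis} is
norm continuous in $t$. Integrating in time and using the density of
$\mathscr D$, we conclude that \eqref{eq:heis} holds in norm.

\end{document}
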